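\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\title[Variational estimates of Radon type]{Variational estimates for discrete operators of Radon type without the Ionescu--Wainger theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mirek, Stein and Trojan that the $r$-variations of discrete Radon averages and of truncated discrete singular Radon transforms are bounded on $\ell^p$ for all $1<p<\infty$ and $r>2$. The bound is $O(r/(r-2))$, uniformly in the coefficients of the polynomial mapping. No form of the Ionescu--Wainger multiplier theorem is used. Its place is taken by a weighted $\ell^2$ inequality, which comes from Plancherel's theorem and the fact that an average of a bounded function is bounded.
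\end{abstract}

\maketitle

\section{Introduction}

Let $\calP:\ZZ^k\to\ZZ^{d_0}$ be a polynomial mapping of degree at most $N_0\ge1$ with $\calP(0)=0$. Write $B_t$ for the closed Euclidean ball of radius $t$ about the origin in $\RR^k$, and put $\BB_t=B_t\cap\ZZ^k$. Let $K\in C^1(\RR^k\setminus\{0\})$ satisfy
\[
|y|^k|K(y)|+|y|^{k+1}|\nabla K(y)|\le1\quad(|y|\ge1),
\qquad
\int_{B_{t'}\setminus B_t}K(y)\,dy=0\quad(0<t\le t').
\]
For $t\ge1$ the Radon averages and the truncated singular Radon transforms are
\[
M_t^{\calP}f(x)=\frac1{|\BB_t|}\sum_{y\in\BB_t}f(x-\calP(y)),
\qquad
T_t^{\calP}f(x)=\sum_{y\in\BB_t\setminus\{0\}}f(x-\calP(y))K(y).
\]
We measure their oscillation in $t$ by the seminorms
\[
V_r(a_t:t\in\mathbb I)=\sup_{\substack{u_0<\dots<u_J\\ u_j\in\mathbb I}}
\Big(\sum_{j=1}^J|a_{u_j}-a_{u_{j-1}}|^r\Big)^{1/r}.
\]
Our purpose is to give a simpler proof of the two main theorems of Mirek, Stein and Trojan \cite{MST}.

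\begin{maintheorem}\label{thm:A}
Let $1<p<\infty$. There is a constant $C_p$, depending only on $p$, $k$ and $N_0$, such that for all $2<r<\infty$ and $f\in\ell^p(\ZZ^{d_0})$
\[
\big\|V_r(M_t^{\calP}f:t\ge1)\big\|_{p}\le C_p\frac r{r-2}\|f\|_{p}.
\]
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
The same statement holds with $T_t^{\calP}$ in place of $M_t^{\calP}$.
\end{maintheorem}

Here $t$ runs over real numbers. Calder\'on's principle \cite{Cal} carries both inequalities to commuting invertible measure preserving transformations, where they imply almost everywhere convergence.

The maximal inequality for polynomial averages is due to Bourgain \cite{Bou}. Variational bounds in smaller ranges of $(p,r)$ were found by Krause \cite{Kra}, Zorin-Kranich \cite{ZK}, and Mirek and Trojan \cite{MT}. The proof of the full range in \cite{MST} was streamlined by Mirek, Stein and Zorin-Kranich \cite{MSZ3}, and recently by Kosz, Mirek, S{\l}omian and Zhang \cite{KMSZ}. These two papers also contain endpoint jump inequalities, which we do not consider.

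Every proof of the full range known to us rests on a version of the multiplier theorem of Ionescu and Wainger \cite{IW}. The one in \cite{KMSZ} uses a weighted form of the version in \cite{KMPWW}. That theorem bounds on $\ell^p$ a multiplier repeated around many rational points. Even its simplified proofs \cite{MSZ3,Tao} need a combinatorial analysis of the prime factors of the denominators and two kinds of superorthogonality.

We use neither that theorem nor any discrete maximal or Littlewood--Paley inequality. The only arithmetic input is Weyl's inequality in one variable. The analytic inputs are van der Corput's lemma, Khintchine's inequality, interpolation, and the known continuous analogue of Theorems \ref{thm:A} and \ref{thm:B}. For completeness, the Appendix derives the last of these from L\'epingle's inequality and Calder\'on--Zygmund theory.

Here is the idea. Let $D_i$ be the increments of either family of operators along the times $t_i=2^{i^\tau}$. Standard arguments reduce both theorems to the bound
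\begin{equation}\label{eq:goal}
\Big\|\sum_{n\le i<2n}\pm D_if\Big\|_p\lesssim(\log n)^3\|f\|_p ,
\end{equation}
and it is at this point that the Ionescu--Wainger theorem is normally invoked. The circle method shows that, up to a very small error on $\ell^2$, the operator in \eqref{eq:goal} factors as $\Delta M_N$. Here $M_N$ is a single Radon average at a much smaller scale, and $\Delta$ is a multi-frequency multiplier of size $O(\log n)$. We never estimate $\Delta$ outside $\ell^2$. Instead we observe that it almost commutes with multiplication by any product $F$ of increments at larger scales. So, if $|f|\le1$,
\[
\|F\cdot\Delta M_Nf\|_2\approx\|\Delta(F\cdot M_Nf)\|_2\lesssim(\log n)\|F\|_2 ,
\]
simply because $|M_Nf|\le1$. This is an estimate of BMO type. Iterating it, as in the John--Nirenberg inequality, gives \eqref{eq:goal}.

The closest precedent is Bourgain's restricted maximal inequality with logarithmic loss \cite[Section 7]{Bou}; see also \cite{MT}. From it we take the use of products at separated scales, and the device of approximating the factors one after another with increasing accuracy. An approximate identity of the form $T_kf\cdot T_ng\approx T_k(f\,T_ng)$ is also central to the treatment of continuous maximal Radon transforms by Langowski, Mirek, Wright and Wr\'obel \cite{LMWW}. The operators $U_u$ of Section \ref{sec:block} are the translations in the real variable of the adelic model of \cite{KMT,Tao}. What appears to be new is the weighted inequality of Lemma \ref{lem:weight} and its use for signed sums. The reductions around it are adapted from earlier work and are credited where they occur.

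Sections \ref{sec:prelim} and \ref{sec:tools} contain standard material. Section \ref{sec:block} proves \eqref{eq:goal}. Long and short variations are estimated in Sections \ref{sec:long} and \ref{sec:short}, for both operators at once.

\subsection{Notation}
We write $e(z)=e^{2\pi iz}$ and take Fourier transforms with the character $e(x\cdot\xi)$. On $\RR^k$ the symbol $|\cdot|$ is the Euclidean norm; on the space $\RR^d$ introduced below it is the maximum norm. The total variation of a measure is $\|\nu\|$, and $\|z\|_{\TT}$ is the distance from $z\in\RR$ to $\ZZ$. We fix a smooth $\eta:\RR^d\to[0,1]$ with $\eta(\theta)=1$ for $|\theta|\le1$ and $\eta(\theta)=0$ for $|\theta|\ge2$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $k$, $N_0$, the Lebesgue exponent and the auxiliary parameters $\tau,l,\alpha$. They never depend on $r$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Variational seminorms}
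For a sequence $(x_i:i\in J)$ indexed by an interval of integers, put $x_I=\sum_{i\in I}x_i$ and
\[
W_r(x_i:i\in J)=\sup\Big(\sum_j|x_{I_j}|^r\Big)^{1/r},
\]
the supremum being over finite families of disjoint finite intervals $I_j\subseteq J$. This is the $r$-variation of the partial sums. It is a seminorm, it decreases with $r$, and it is at most $\sum_i|x_i|$.

For $s\ge0$ let $J_s=[2^s,2^{s+1})\cap\ZZ$. An interval $I\subseteq J_s$ is the disjoint union of its maximal dyadic subintervals. At most two of them have any given length, since the middle one of three would have its parent inside $I$. Minkowski's inequality therefore gives the Rademacher--Menshov inequality of \cite{LL,MT},
\begin{equation}\label{eq:RM}
W_2(x_i:i\in J_s)\le\sqrt2\sum_{j=0}^s
\Big(\sum_{\substack{I\subseteq J_s\text{ dyadic}\\|I|=2^j}}|x_I|^2\Big)^{1/2}.
\end{equation}
Applying Khintchine's inequality for each $j$, we get
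\begin{equation}\label{eq:signs}
\|W_2(g_i:i\in J_s)\|_p\lesssim(s+1)\max_{\varepsilon_i=\pm1}\Big\|\sum_{i\in J_s}\varepsilon_ig_i\Big\|_p .
\end{equation}
Next, let $u_0<u_1<\cdots$ tend to infinity. Cutting each increment at the first and the last of the points $u_1,u_2,\dots$ that it spans gives, for $r\ge2$,
\begin{equation}\label{eq:split}
V_r(a_t:t\ge u_0)\lesssim V_r(a_{u_i}:i\ge1)+\Big(\sum_{i\ge0}V_2(a_t:t\in[u_i,u_{i+1}])^2\Big)^{1/2}.
\end{equation}

\subsection{Lifting}
Let $\Gamma$ be the set of multi-indices $\gamma$ in $k$ variables with $0<|\gamma|\le N_0$, and let $d=|\Gamma|$. Put $\calQ(y)=(y^\gamma)_{\gamma\in\Gamma}$ and $t^A\theta=(t^{|\gamma|}\theta_\gamma)_{\gamma\in\Gamma}$. Note that $|t^A\theta|\ge t|\theta|$ when $t\ge1$.

As usual, it is enough to treat $\calP=\calQ$. Indeed, $c\calP=\mathcal L\calQ$ for some $c\in\NN$ and some linear map $\mathcal L:\ZZ^d\to\ZZ^{d_0}$. Transplanting $f$ to the sublattice $c\ZZ^{d_0}$, we may assume that $c=1$. Given $T,Z\in\NN$, let $F_x(z)=f(x+\mathcal Lz)\ind{|z|\le Z+T^{N_0}}$. Then
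\[
M_t^{\calP}f(x+\mathcal Lz)=M_t^{\calQ}F_x(z)\qquad(|z|\le Z,\ t\le T),
\]
and likewise for the singular operators. Apply the inequality for $\calQ$ to each $F_x$, sum the $p$-th powers over $x$, and divide by $(2Z+1)^d$. Letting $Z\to\infty$ and then $T\to\infty$ gives the inequality for $\calP$ with the same constant.

\subsection{Increments}
From now on $M_t=M_t^{\calQ}$, and $R_t$ denotes either $M_t^{\calQ}$ or $T_t^{\calQ}$. Write $R_tf(x)=\sum_yw_t(y)f(x-\calQ(y))$. If $1\le t\le t'\le2t$, then in both cases
\begin{equation}\label{eq:shell}
\sum_{y\in\ZZ^k}V_1(w_u(y):u\in[t,t'])\lesssim t^{-k}|\BB_{t'}\setminus\BB_t|\lesssim\frac{t'-t+1}t .
\end{equation}
For $t\ge2$ let $\mu_t$ be the image under $\calQ$ of the measure $|B_t|^{-1}\ind{B_t}\,dy$ in the first case, and of $K\ind{B_t\setminus B_2}\,dy$ in the second. For $2\le t\le t'\le2t$ the measure $\mu_{t'}-\mu_t$ has integral zero, is supported in $\calQ(B_{2t})$, and satisfies $\|\mu_{t'}-\mu_t\|\lesssim(t'-t)/t$.

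Fix $\tau\in(0,1)$, to be chosen in Section \ref{sec:short}. Put $t_i=2^{i^\tau}$ for $i\ge0$, so that $t_{i+1}\le2t_i$. For $i\ge1$ let
\[
D_i=R_{t_{i+1}}-R_{t_i},\qquad\nu_i=\mu_{t_{i+1}}-\mu_{t_i},\qquad\varphi_i=\widehat{\nu_i},
\]
and let $m_i$ be the multiplier of $D_i$. The preceding bounds give $\varphi_i(0)=0$ and
\begin{equation}\label{eq:mass}
\sum_{i:\ t\le t_i\le2t}\big(\|D_i\|_{\ell^\infty\to\ell^\infty}+\|\nu_i\|\big)\lesssim1\qquad(t\ge2).
\end{equation}

\section{Further tools}\label{sec:tools}

\subsection{Weyl sums}
We quote Weyl's inequality in the following form \cite[Lemma 4.4]{GT}. Let $P(x)=\xi x^j+\cdots$ be a real polynomial in one variable, let $H\ge2$, and suppose that $|\sum_{x=1}^Ne(P(x))|\ge N/H$. Then $\|q\xi\|_{\TT}\le H^{O_j(1)}N^{-j}$ for some positive integer $q\le H^{O_j(1)}$. The extension to several variables is well known, and we include its deduction.

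\begin{lemma}\label{lem:weyl}
Let $H\ge2$, $t\ge1$, and let $P(y)=\sum_{0<|\gamma|\le j}\xi_\gamma y^\gamma$ be real, with $j\le N_0$. Let $\Omega$ be the intersection of a convex subset of $B_t$ with a residue class in $\ZZ^k$ of modulus $q_0\le H$. If $|\sum_{y\in\Omega}e(P(y))|\ge t^k/H$, then there is a positive integer $q\le H^{O(1)}$ with $\|q\xi_\gamma\|_{\TT}\le H^{O(1)}t^{-|\gamma|}$ for all $\gamma$.
\end{lemma}

\begin{proof}
We induct on $j$, the case $j=0$ being empty. Let $P_j$ be the homogeneous part of degree $j$. For nonzero $v\in\{0,\dots,j\}^k$, split $\Omega$ into $O(t^{k-1})$ progressions of step $q_0v$ and length $O(t)$. On one of them the sum is $\gtrsim t/H$. There the phase has leading coefficient $q_0^jP_j(v)$, so $\|q_vP_j(v)\|_{\TT}\le H^{O(1)}t^{-j}$ for some $q_v\le H^{O(1)}$. By Lagrange interpolation, the coefficients of $P_j$ are fixed rational combinations of the numbers $P_j(v)$. Hence the conclusion holds for $|\gamma|=j$ with some $q_1\le H^{O(1)}$.

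Now cut $\Omega$ into $H^{O(1)}$ pieces, using residue classes modulo $q_0q_1$ and cubes of side $t/H^C$. If $C$ is large, replacing $e(P_j)$ by one of its values on each piece changes the whole sum by at most $t^k/(2H)$. So on some piece the sum of $e(P-P_j)$ has modulus at least $t^k/H^{O(1)}$. The induction hypothesis supplies $q_2$ for the remaining coefficients, and we take $q=q_1q_2$.
\end{proof}

\subsection{Major arcs and Gaussian sums}
For $H,t\ge1$, $a\in\ZZ^d$ and $q\in\NN$ set
\begin{gather*}
\MM(H,t)=\{a/q+\theta\in\TT^d:\ a\in\ZZ^d,\ 1\le q\le H,\ |t^A\theta|\le H\},\\
G(a/q)=q^{-k}\sum_{y\in\{1,\dots,q\}^k}e(a\cdot\calQ(y)/q).
\end{gather*}
The sets $\MM(H,t)$ shrink as $t$ grows, and
\begin{equation}\label{eq:sumset}
\MM(H,t)+\MM(H',t)\subseteq\MM(HH',t)\qquad(H,H'\ge2).
\end{equation}

\begin{proposition}\label{prop:circle}
There is $\delta\in(0,1)$ with the following property. Let $(m,\varphi,t)=(m_i,\varphi_i,t_i)$, or else let $t\ge2$, let $m$ be the multiplier of $M_t$, and let $\varphi(\theta)=|B_t|^{-1}\int_{B_t}e(\theta\cdot\calQ(y))\,dy$. Then
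\begin{align}
&|m(\xi)|\lesssim H^{-\delta}\quad\text{if }H\ge1\text{ and }\xi\notin\MM(H,t),\label{eq:minor}\\
&|m(a/q+\theta)-G(a/q)\varphi(\theta)|\lesssim q(1+|t^A\theta|)/t,\label{eq:major}\\
&|\varphi(\theta)|\lesssim|t^A\theta|^{-\delta},\label{eq:vdc}\\
&|G(a/q)|\lesssim q^{-\delta}\quad\text{if $a/q$ is in lowest terms}.\label{eq:gauss}
\end{align}
The bound \eqref{eq:vdc} also holds for $\varphi=\widehat{\mu_{t'}}-\widehat{\mu_t}$ whenever $2\le t\le t'\le2t$.
\end{proposition}

\begin{proof}
Differences of two averages are covered by the triangle inequality. So we may assume that $m$ and $\varphi$ are a sum and an integral over a ball or an annulus of radius comparable to $t$, with a weight of size $O(t^{-k})$ and gradient $O(t^{-k-1})$.

Suppose that $|m(\xi)|\ge1/H$ with $H\ge2$. Cut the domain by cubes of side $ct/H$, with $c$ small, and freeze the weight on each cube. The unweighted sum over some piece is then at least $t^k/H^{O(1)}$. Each piece is a convex set or a difference of two nested convex sets, so Lemma \ref{lem:weyl} gives $\xi\in\MM(H^{O(1)},t)$. This is equivalent to \eqref{eq:minor}.

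For \eqref{eq:major} we may assume $q\le t$. Tile $\RR^k$ by cubes of side $q$. Those meeting the boundary of the domain contribute $O(q/t)$. On each interior cube, $e(a\cdot\calQ(y)/q)$ has mean $G(a/q)$ over the lattice points, while the weight times $e(\theta\cdot\calQ(y))$ varies by $O(qt^{-k-1}(1+|t^A\theta|))$. Sum over the cubes and use $|\BB_t|=|B_t|(1+O(1/t))$.

Van der Corput's lemma \cite[Proposition 2.1]{SW} states that
\[
\Big|\int_\Omega e(\theta\cdot\calQ(y))\psi(y)\,dy\Big|\lesssim|\theta|^{-1/N_0}\|\psi\|_{C^1(B_1)}
\]
for convex $\Omega\subseteq B_1$. Rescaling gives \eqref{eq:vdc} and the last assertion; in the singular case we first cut $K$ off smoothly between the radii $t/2$ and $t$.

Finally, a reduced fraction $a/q$ with $q\ge2$ lies outside $\MM(q/2,t)$ for large $t$. Letting $t\to\infty$ in \eqref{eq:minor} and \eqref{eq:major} for $M_t$ gives \eqref{eq:gauss}.
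\end{proof}

\subsection{Transference}
The continuous analogue of our theorems, for which see \cite{JSW,MSZ2} or the Appendix, gives
\begin{equation}\label{eq:cont}
\|W_r(\nu_i*F:i\ge1)\|_{L^p(\RR^d)}\lesssim\frac r{r-2}\|F\|_{L^p(\RR^d)}\qquad(1<p<\infty).
\end{equation}
We move it to $\ZZ^d$ by an elementary variant of the sampling principle of \cite{MSW}. Let $\Lambda(u)=\prod_\gamma(1-|u_\gamma|)_+$, and for $Q\in\NN$ define
\begin{align*}
S_i^Qf(x)&=\sum_{z\in\ZZ^d}f(x-Qz)\int\Lambda(z-u/Q)\,d\nu_i(u),\\
L_i^Qf(x)&=Q^{-k}\sum_{y\in\{1,\dots,Q\}^k}S_i^Qf(x-\calQ(y)).
\end{align*}

\begin{proposition}\label{prop:transfer}
Uniformly in $Q$, for $1<p<\infty$ and $r>2$,
\begin{equation}\label{eq:model}
\|W_r(S_i^Qf:i\ge1)\|_p+\|W_r(L_i^Qf:i\ge1)\|_p\lesssim\frac r{r-2}\|f\|_p .
\end{equation}
At $\xi=a/Q+\theta$ with $|\theta|\le1/(2Q)$, the multipliers of $S_i^Q$ and $L_i^Q$ equal $\varphi_i(\theta)$ and $G(a/Q)\varphi_i(\theta)$ respectively, up to errors $O((Q^{N_0}/t_i)^\delta)$.
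\end{proposition}

\begin{proof}
Fix $x$ and put $F(v)=f(x+Q\lfloor v/Q\rfloor)$ for $v\in\RR^d$, with integer parts taken in each coordinate. Then $S_i^Qf(x+Qz)$ is the mean of $\nu_i*F$ over the cube $Qz+[0,Q)^d$. So \eqref{eq:cont} and Jensen's inequality give the bound for $S_i^Q$ on each coset of $Q\ZZ^d$. The bound for $L_i^Q$ follows by averaging translates.

By Poisson summation the multiplier of $S_i^Q$ is
\[
\sum_{z\in\ZZ^d}\widehat\Lambda(Q\theta+z)\,\varphi_i(\theta+z/Q).
\]
The weights $\widehat\Lambda(Q\theta+z)$ are nonnegative with sum $1$, and $1-\widehat\Lambda(Q\theta)\lesssim(Q|\theta|)^\delta$. Since $|\theta+z/Q|\ge|\theta|$, every value of $\varphi_i$ here is $O((t_i|\theta|)^{-\delta})$. Thus the sum is $\varphi_i(\theta)+O((Q/t_i)^\delta)$. The average over $y$ contributes a factor of modulus at most $1$, equal to $G(a/Q)+O((Q^{N_0}|\theta|)^\delta)$. One more use of \eqref{eq:vdc} finishes the proof.
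\end{proof}

\section{Estimates for a block of scales}\label{sec:block}

This section is the heart of the paper.

\begin{theorem}\label{thm:block}
For $1<p<\infty$, $s\ge0$ and $\varepsilon_i\in\{-1,0,1\}$,
\[
\Big\|\sum_{i\in J_s}\varepsilon_iD_if\Big\|_p\lesssim(s+1)^3\|f\|_p .
\]
\end{theorem}

The claim is trivial for bounded $s$, so we assume throughout that $s$ is large in terms of all fixed parameters. Put
\[
n=2^s,\qquad N=t_n^{1/2},\qquad\MM_*=\MM(N^{1/4},N).
\]
Thus $t_i\ge N^2$ for $i\in J_s$. Call a quantity \emph{negligible} if it is $O_\alpha(n^{-\alpha})$ for every $\alpha$. Fixed negative powers of $N$ are negligible, and so is $2^{-s^2}=n^{-s}$.

The fractions defining $\MM_*$ are $N^{-1/2}$-separated, and its arcs have radius at most $N^{-3/4}$. So each $\xi\in\MM_*$ has a unique representation $\xi=a/q+\theta(\xi)$ of the defining form. Set $\theta(\xi)=0$ for $\xi\notin\MM_*$. Let $b$ be the multiplier of the average $M_N$; it is used for both choices of $R_t$.

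\subsection{$\ell^2$ estimates}

\begin{lemma}\label{lem:factor}
For every $\theta\in\RR^d$,
\begin{equation}\label{eq:phisum}
\sum_{i\in J_s}|\varphi_i(\theta)|\lesssim s .
\end{equation}
If $i\in J_s$, then $m_i(\xi)$ is negligible for $\xi\notin\MM_*$. For $\xi=a/q+\theta(\xi)\in\MM_*$, both
\[
m_i(\xi)-G(a/q)\varphi_i(\theta(\xi))\qquad\text{and}\qquad m_i(\xi)-b(\xi)\varphi_i(\theta(\xi))
\]
are negligible.
\end{lemma}

\begin{proof}
We have $|\varphi_i(\theta)|\lesssim\|\nu_i\|\min\{1,|t_i^A\theta|\}$, and $|t^A\theta|$ at least doubles when $t$ doubles. By \eqref{eq:mass}, the indices with $|t_i^A\theta|\le n^{1/\delta}$ contribute $O(s)$ to \eqref{eq:phisum}. Each of the others contributes $O(1/n)$, by \eqref{eq:vdc}.

If $\xi\in\MM(N^{1/4},t_i)$, then $|N^A\theta(\xi)|\le N^{-3/4}$, and \eqref{eq:major} gives
\[
m_i(\xi)=G(a/q)\varphi_i(\theta(\xi))+O(N^{-3/4}),\qquad b(\xi)=G(a/q)+O(N^{-3/4}).
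\]
Otherwise $m_i(\xi)=O(N^{-\delta/4})$ by \eqref{eq:minor}. If in this case $\xi\in\MM_*$, then $|t_i^A\theta(\xi)|>N^{1/4}$, so $\varphi_i(\theta(\xi))=O(N^{-\delta/4})$ as well.
\end{proof}

In particular, Plancherel's theorem yields
\begin{equation}\label{eq:l2}
\Big\|\sum_{i\in J_s}\varepsilon_iD_if\Big\|_2\lesssim s\|f\|_2 .
\end{equation}

\subsection{A weighted inequality}
Fix a finitely supported $f$ with $|f|\le1$. For $t\ge N$ let $\calX(t)$ consist of the functions
\[
\sum_{i\in J_s,\ t_i\ge t}\varepsilon_iD_if,\qquad\varepsilon_i\in\{-1,0,1\},
\]
together with $M_Nf$ when $t=N$. Every $X\in\calX(t)$ satisfies $\|X\|_\infty\lesssim n$ and $\|X\|_2\lesssim n\|f\|_2$. Products of these functions are concentrated on major arcs, in the following sense.

\begin{lemma}\label{lem:product}
For all $l\in\NN$ and $\alpha>0$ there is $\beta\ge1$ such that the following holds for large $s$. If $t\ge N$ and $F$ is a product of $l$ elements of $\calX(t)$, then there is $F'\in\ell^2(\ZZ^d)$ with
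\[
\operatorname{supp}\widehat{F'}\subseteq\MM(n^\beta,t),\qquad\|F'\|_\infty\le n^\beta,\qquad\|F-F'\|_2\le n^{-\alpha}\|f\|_2 .
\]
\end{lemma}

\begin{proof}
Let $l=1$ and $H=n^{(\alpha+2)/\delta}$. Obtain $F'$ from $F$ by applying the periodic multiplier
\[
\sum_{a/q}\eta\big(H^{-1}t^A(\xi-a/q)\big),
\]
summed over the distinct rational points with denominator at most $H$. The summands have disjoint supports. So the multiplier takes values in $[0,1]$, equals $1$ on $\MM(H,t)$, and vanishes off $\MM(2H,t)$. By \eqref{eq:minor},
\[
\|F-F'\|_2\lesssim nH^{-\delta}\|f\|_2=n^{-\alpha-1}\|f\|_2 .
\]
There are at most $H^{d+1}$ fractions modulo $\ZZ^d$, and each contributes a kernel of $\ell^1$ norm $O(1)$. Hence $\|F'\|_\infty\lesssim nH^{d+1}$.

To pass from $F$ to $FX$ with $X\in\calX(t)$, write
\[
FX-F'X'=(F-F')X+F'(X-X').
\]
First choose $F'$ with $\alpha+2$ in place of $\alpha$, and let $\beta$ be its exponent. Then choose $X'$ with $\alpha+\beta+1$ in place of $\alpha$. By \eqref{eq:sumset}, the function $F'X'$ has the required properties with a larger exponent.
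\end{proof}

\begin{lemma}\label{lem:weight}
Let $l\in\NN$, $\alpha>0$ and $t\ge N$. Let $F$ be a product of $l$ elements of $\calX(t)$, and let
\[
Y=\sum_{i\in J_s,\ t_i\le2^{-s^2}t}\varepsilon_iD_if,\qquad\varepsilon_i\in\{-1,0,1\}.
\]
Then, for large $s$,
\[
\|FY\|_2\lesssim s\|F\|_2+n^{-\alpha}\|f\|_2 .
\]
\end{lemma}

\begin{proof}
For $u\in\RR^d$ let $U_u$ be the unitary operator on $\ell^2(\ZZ^d)$ with multiplier $e(u\cdot\theta(\xi))$. Put $\nu=\sum\varepsilon_i\nu_i$, over the same indices as in $Y$, and
\[
\Delta=\int U_u\,d\nu(u).
\]
The multiplier of $\Delta$ is $\sum\varepsilon_i\varphi_i(\theta(\xi))$, which vanishes off $\MM_*$. By Lemma \ref{lem:factor}, $\|\Delta\|_{\ell^2\to\ell^2}\lesssim s$, and $\|Y-\Delta M_Nf\|_2$ is a negligible multiple of $\|f\|_2$.

Use Lemma \ref{lem:product} to approximate $F$ by $F'$ within $n^{-\alpha-1}\|f\|_2$, with exponent $\beta$. Use it again to approximate $M_Nf\in\calX(N)$ by $g$ within $n^{-\alpha-\beta-1}\|f\|_2$, with exponent $\beta'$. Write $\approx$ for equality up to $O(n^{-\alpha}\|f\|_2)$ in $\ell^2$. We claim that
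\begin{equation}\label{eq:chain}
FY\approx F'Y\approx F'\cdot\Delta g\approx\Delta(F'g)\approx\Delta(F\cdot M_Nf).
\end{equation}
Since $|M_Nf|\le1$, the last function has norm $O(s\|F\|_2)$, so the claim proves the lemma.

The first step in \eqref{eq:chain} uses $\|Y\|_\infty\lesssim n$. The second uses $\|F'\|_\infty\le n^\beta$ and $\|Y-\Delta g\|_2\lesssim sn^{-\alpha-\beta-1}\|f\|_2$. The fourth follows from
\[
F'g-F\cdot M_Nf=F'(g-M_Nf)+(F'-F)M_Nf .
\]

It remains to justify the third step. Let $\zeta\in\MM(n^\beta,t)$ and $\xi\in\MM(n^{\beta'},N)$. Since $n^{\beta+\beta'}\le N^{1/4}$, adding their representations gives the representation of $\zeta+\xi$ in $\MM_*$. Therefore
\[
\theta(\zeta+\xi)=\theta(\zeta)+\theta(\xi).
\]
The Fourier transform of a product is a convolution, so $U_u(hg)=U_uh\cdot U_ug$ whenever $h\in\ell^2$ and $\widehat h$ is supported in $\MM(n^\beta,t)$. Taking $h=U_{-u}F'$ we obtain
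\begin{equation}\label{eq:comm}
F'\cdot\Delta g-\Delta(F'g)=\int U_u\big[(U_{-u}F'-F')\,g\big]\,d\nu(u).
\end{equation}
On the support of $\nu$ we have $u=\calQ(y)$ with $|y|\le2^{1-s^2}t$. Hence $|u\cdot\theta(\zeta)|\lesssim2^{-s^2}n^\beta$ on the support of $\widehat{F'}$. By Plancherel's theorem, the $\ell^2$ norm of \eqref{eq:comm} is at most a constant times
\[
2^{-s^2}n^\beta\,\|F'\|_2\,\|g\|_\infty\,\|\nu\|\lesssim2^{-s^2}n^{\beta+l+\beta'+1}\|f\|_2 ,
\]
which is a negligible multiple of $\|f\|_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:block}}
Let $f=\ind E$ with $E$ finite, and write $X_I=\sum_{i\in I}\varepsilon_iD_if$. For intervals $I,I'\subseteq J_s$ write $I\prec I'$ if $t_i\le2^{-s^2}t_{i'}$ for all $i\in I$ and $i'\in I'$. We first show that, for every $l\in\NN$,
\begin{equation}\label{eq:moments}
\Sigma_l:=\sum_{I_1\prec\dots\prec I_l}\|X_{I_1}\cdots X_{I_l}\|_2^2\lesssim s^{3l}|E|,
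\end{equation}
where the $I_j$ run over dyadic subintervals of $J_s$.

Dyadic intervals of one length are disjoint, and there are $s+1$ lengths. Attaching random signs to the intervals of each length, we get the case $l=1$ from \eqref{eq:l2}. For $l\ge2$ fix $I_2\prec\dots\prec I_l$, and put $F=X_{I_2}\cdots X_{I_l}$ and $t=t_{\min I_2}$. By Lemma \ref{lem:weight}, for each $j$,
\[
\sum_{\substack{I_1\prec I_2\\|I_1|=2^j}}\|FX_{I_1}\|_2^2
=\mathbb E\,\Big\|F\sum_{\substack{I_1\prec I_2\\|I_1|=2^j}}\pm X_{I_1}\Big\|_2^2
\lesssim s^2\|F\|_2^2+n^{-2l}|E| .
\]
Sum over $j$ and over the at most $(2n)^{l-1}$ choices of $I_2,\dots,I_l$. This gives $\Sigma_l\lesssim s^3\Sigma_{l-1}+|E|$, and \eqref{eq:moments} follows.

Next we show that a large value of $X_{J_s}$ forces a large term in $\Sigma_l$. By \eqref{eq:mass} there is $\kappa=O(s^2)$ such that
\[
\sum_{i:\ t\le t_i\le2^{s^2}t}|D_if(x)|\le\kappa\qquad\text{for all $x$ and all $t\ge2$.}
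\]
Suppose that $|X_{J_s}(x)|>\lambda\ge2l\kappa$. Add the terms $\varepsilon_iD_if(x)$ in order, and stop at the first index $i_1$ where the sum has modulus at least $\lambda/(2l)$. Discard the indices $i>i_1$ with $t_i<2^{s^2}t_{i_1}$, and start again with the rest. The terms used up in one round, including the discarded ones, have a sum of modulus at most $\lambda/(2l)+\kappa\le\lambda/l$. So $l$ rounds can be completed.

This produces intervals $I_1'\prec\dots\prec I_l'$ with $|X_{I_j'}(x)|\ge\lambda/(2l)$. Each is a disjoint union of at most $2(s+1)$ dyadic intervals. Hence there are dyadic $I_1\prec\dots\prec I_l$ with $|X_{I_j}(x)|\gtrsim\lambda/s$ for all $j$. By \eqref{eq:moments},
\begin{equation}\label{eq:weak}
|\{x:|X_{J_s}(x)|>\lambda\}|\lesssim(s/\lambda)^{2l}\,\Sigma_l\lesssim(s^3/\lambda)^{2l}|E| .
\end{equation}
If $\lambda<2l\kappa$, then $s^3/\lambda\gtrsim1$, and the final bound in \eqref{eq:weak} follows from \eqref{eq:l2} and Chebyshev's inequality.

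Thus $\sum_{i\in J_s}\varepsilon_iD_i$ has restricted weak type $(2l,2l)$ with constant $O(s^3)$, for every $l$. The Marcinkiewicz theorem for restricted weak type \cite[Chapter V]{StW} gives the theorem for $2<p<\infty$, and $p=2$ is \eqref{eq:l2}. A convolution operator has the same norm on $\ell^p$ as on the dual space, which covers $1<p<2$. \qed

\section{Long variation estimates}\label{sec:long}

\begin{theorem}\label{thm:long}
For $\tau\in(0,1)$, $1<p<\infty$ and $r>2$,
\[
\|W_r(D_if:i\ge1)\|_p\lesssim\frac r{r-2}\|f\|_p .
\]
\end{theorem}

As in \cite{Bou,MT,MST}, we compare $D_i$ with periodic models whose moduli are factorials, and interpolate. Let
\[
h_s=\lfloor2^{\tau s/2}\rfloor,\qquad Q_s=h_s!,\qquad L_{i,s}=L_i^{Q_s},\qquad L_{i,-1}=0 .
\]
For $i\ge2^s$ we have $Q_s^{N_0}\lesssim t_i^{1/8}$. Let $a_s(\xi)$ be obtained by rounding each coordinate of $\xi$ to the nearest multiple of $1/Q_s$; we ignore the null set of ties. By Proposition \ref{prop:transfer}, for $i\ge2^s$ the multiplier of $L_{i,s}$ is
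\begin{equation}\label{eq:Lmult}
m_{i,s}(\xi)=G(a_s(\xi))\,\varphi_i(\xi-a_s(\xi))+O(t_i^{-\delta/2}).
\end{equation}
Telescoping in $s$ gives
\[
W_r(D_if:i\ge1)\le\sum_{s\ge0}(\mathcal A_sf+\mathcal B_sf),
\]
where
\[
\mathcal A_sf=W_r\big((D_i-L_{i,s})f:i\in J_s\big),\qquad
\mathcal B_sf=W_r\big((L_{i,s}-L_{i,s-1})f:i\ge2^s\big).
\]
By Theorem \ref{thm:block}, \eqref{eq:signs} and \eqref{eq:model}, for every $1<p_0<\infty$,
\begin{equation}\label{eq:crude}
\|\mathcal A_sf\|_{p_0}+\|\mathcal B_sf\|_{p_0}\lesssim(s+1)^4\frac r{r-2}\|f\|_{p_0}.
\end{equation}
We shall prove that, for large $s$,
\begin{equation}\label{eq:decay}
\|\mathcal A_sf\|_2+\|\mathcal B_sf\|_2\lesssim s^2\,2^{-\delta\tau s/2}\frac r{r-2}\|f\|_2 .
\end{equation}
The operators $\mathcal A_s$ and $\mathcal B_s$ are sublinear. Interpolating \eqref{eq:decay} with \eqref{eq:crude} bounds their $\ell^p$ norms by $O(2^{-cs}r/(r-2))$ for some $c>0$ independent of $r$ and $s$. Summing over $s$ then proves Theorem \ref{thm:long}.

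\subsection{The estimate for $\mathcal A_s$}
We use the notation of Section \ref{sec:block}. By \eqref{eq:signs} and Plancherel's theorem it suffices to show that
\begin{equation}\label{eq:diff}
\sum_{i\in J_s}|m_i(\xi)-m_{i,s}(\xi)|\lesssim s\,h_s^{-\delta}.
\end{equation}
Suppose first that $\xi=a/q+\theta\in\MM(h_s,N)\subseteq\MM_*$. Then $q$ divides $Q_s$ and $|\theta|\le h_s/N<1/(2Q_s)$, so $a_s(\xi)=a/q$. By Lemma \ref{lem:factor} and \eqref{eq:Lmult}, the sum in \eqref{eq:diff} is negligible.

Now let $\xi\notin\MM(h_s,N)$. Up to negligible errors, each of the two sequences $(m_i(\xi))_{i\in J_s}$ and $(m_{i,s}(\xi))_{i\in J_s}$ is either zero or of the form $G(a/q)\varphi_i(\theta)$. Here $\xi=a/q+\theta$, and $a/q$ is reduced and independent of $i$. If $q>h_s$, then \eqref{eq:gauss} and \eqref{eq:phisum} bound the $\ell^1$ norm of this sequence by $O(sh_s^{-\delta})$. If $q\le h_s$, then $|N^A\theta|>1$. Hence $|t_i^A\theta|>N$, and the sequence is negligible by \eqref{eq:vdc}. This proves \eqref{eq:diff}.

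\subsection{The estimate for $\mathcal B_s$}
Where $a_s(\xi)=a_{s-1}(\xi)$, the main terms of $m_{i,s}$ and $m_{i,s-1}$ in \eqref{eq:Lmult} cancel. Let $\Omega$ be the set of all other $\xi$, and define $g$ by
\[
\widehat g(\xi)=\ind\Omega(\xi)\,G(a_s(\xi))\,\widehat f(\xi).
\]
Recall that $Q_{s-1}$ divides $Q_s$. So on $\Omega$ the point $a_s(\xi)$ does not lie in $Q_{s-1}^{-1}\ZZ^d$, and its reduced denominator exceeds $h_{s-1}$. Thus $\|g\|_2\lesssim h_{s-1}^{-\delta}\|f\|_2$. On $\Omega$ we also have $|\xi-a_{s-1}(\xi)|\ge1/(2Q_s)$, so $m_{i,s-1}(\xi)=O(t_i^{-\delta/2})$ for $i\ge2^s$, by \eqref{eq:vdc}. Proposition \ref{prop:transfer} now gives
\[
\big\|(L_{i,s}-L_{i,s-1})f-S_i^{Q_s}g\big\|_2\lesssim t_i^{-\delta/2}\|f\|_2\qquad(i\ge2^s).
\]
These errors sum to $O(2^{-s}\|f\|_2)$. Applying \eqref{eq:model} to $g$ completes the proof of \eqref{eq:decay}, and of Theorem \ref{thm:long}.

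\section{Short variation estimates}\label{sec:short}

Along subexponential times the short variations need no cancellation, as was observed in \cite{ZK} and used in \cite{MSZ3}. Given $p$, put $\varrho=\min\{p,2\}$ and choose $\tau\in(0,1)$ with $(1-\tau)\varrho>1$. Let $v_i=V_1(R_tf:t\in[t_i,t_{i+1}])$. By \eqref{eq:shell},
\[
\|v_i\|_p\lesssim\frac{t_{i+1}-t_i+1}{t_i}\|f\|_p\lesssim(i+1)^{\tau-1}\|f\|_p .
\]
Since $\varrho\le2$ and $\varrho\le p$,
\[
\Big\|\Big(\sum_{i\ge0}v_i^2\Big)^{1/2}\Big\|_p\le\Big(\sum_{i\ge0}\|v_i\|_p^\varrho\Big)^{1/\varrho}\lesssim\|f\|_p .
\]
Insert this bound and Theorem \ref{thm:long} into \eqref{eq:split} with $u_i=t_i$. This proves Theorems \ref{thm:A} and \ref{thm:B} for $\calQ$, and hence for every $\calP$. \qed

\appendix
\section{The continuous estimate}

We prove the following known result, which implies \eqref{eq:cont} by density and monotone convergence. The argument combines the frequency decomposition of \cite{DR} with ideas from \cite{JSW,MSZ2}.

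\begin{theorem}
For $1<p<\infty$, $r>2$, every Schwartz function $F$ on $\RR^d$ and every finite set $\mathbb I\subset[2,\infty)$,
\[
\|V_r(\mu_t*F:t\in\mathbb I)\|_p\lesssim\frac r{r-2}\|F\|_p .
\]
\end{theorem}

Two classical facts are used.

\begin{enumerate}
\item[(L)] If $P$ is convolution with a symmetric probability measure, then
\[
\|V_r(P^{2n}F:n\ge0)\|_2\lesssim\frac r{r-2}\|F\|_2 .
\]
This is L\'epingle's inequality \cite{Lep} combined with Rota's dilation theorem. For the constant, apply Marcinkiewicz interpolation to \cite[Theorem 1.5 and Lemma 2.12]{MSZ1}.

\item[(CZ)] Let $[x]=\max_\gamma|x_\gamma|^{1/|\gamma|}$, and let $\mathbf k$ be an integrable kernel with values in a finite-dimensional normed space $\mathbf B$. Suppose that convolution with $\mathbf k$ maps $L^2$ to $L^2(\mathbf B)$ with norm at most $C_0$, and that
\[
\int_{[x]>2[y]}\|\mathbf k(x-y)-\mathbf k(x)\|_{\mathbf B}\,dx\le C_0\qquad(y\ne0).
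\]
Then it maps $L^p$ to $L^p(\mathbf B)$ with norm $O(C_0)$ for $1<p<\infty$, uniformly in $\mathbf B$. See \cite[Chapter I]{Ste} and \cite{GLY}.
\end{enumerate}

\begin{proof}
For $m\ge1$ let $\nu_{m,t}=\mu_{t'}-\mu_{2^m}$, where $t'$ is the point of $[2^m,2^{m+1}]$ nearest to $t$. Define
\[
\widehat{\psi_{m,0}}(\theta)=\eta(2^{mA}\theta),\qquad
\widehat{\psi_{m,j}}(\theta)=\eta(2^{(m-j)A}\theta)-\eta(2^{(m-j+1)A}\theta)\quad(j\ge1),
\]
and $k_t^j=\sum_{m\ge1}\nu_{m,t}*\psi_{m,j}$. Then $(\mu_t-\mu_2)*F=\sum_{j\ge0}k_t^j*F$. We show that $F\mapsto V_r(k_t^j*F:t\in\mathbb I)$ has norm $O(2^{-\delta j/4}r/(r-2))$ on $L^2$ and $O((j+1)r/(r-2))$ on every $L^p$. Interpolating and summing over $j$ then gives the theorem.

Fix $j$, and put $\rho_m=|2^{(m-j)A}\theta|$ and $\omega_m=\min\{\rho_m,\rho_m^{-1}\}$. Since $\rho_{m+1}\ge2\rho_m$, we have $\sum_m\omega_m^c\lesssim_c1$ for $c>0$. Moreover,
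\begin{equation}\label{eq:piece}
|\widehat{\nu_{m,t}}(\theta)\,\widehat{\psi_{m,j}}(\theta)|\lesssim2^{-\delta j}\omega_m .
\end{equation}
For $j=0$ this holds because $\nu_{m,t}$ has integral zero. For $j\ge1$ it follows from the last assertion of Proposition \ref{prop:circle}, since $2^{-N_0}\le\rho_m\le2$ on the support.

\emph{Long variations on $L^2$.} Let $P_u$ be convolution with the symmetric probability measure whose Fourier transform is $p_u(\theta)=\exp(-u\sum_\gamma|\theta_\gamma|^{1/|\gamma|})$; it is a product of stable laws. Let $\chi=\lim_{t\to\infty}\widehat{k_t^j}$, so that $|\chi|\lesssim2^{-\delta j}$. Sum \eqref{eq:piece} over $m<n$ if $\rho_n\le1$, and over $m\ge n$ if $\rho_n>1$. In both cases we get
\[
\widehat{k_{2^n}^j}=(1-p_{2^{n-j}})\chi+O\big(2^{-\delta j}\omega_n^{1/N_0}\big).
\]
Apply (L) with $P=P_{2^{-j}}$ to the main term. The variation of the errors is at most twice their square function, to which Plancherel's theorem applies. This gives
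\[
\|V_r(k_{2^n}^j*F:n\ge1)\|_2\lesssim2^{-\delta j}\frac r{r-2}\|F\|_2 .
\]

\emph{Short variations on $L^2$.} Divide $[2^n,2^{n+1}]$ into $2^l$ equal intervals. Across any one of them, $\widehat{k_t^j}$ changes by at most a constant times
\[
\min\{2^{-l},2^{-\delta j}\omega_n\}\le2^{-3l/4}(2^{-\delta j}\omega_n)^{1/4}.
\]
By \eqref{eq:RM}, continuity in $t$ and Plancherel's theorem,
\[
\Big\|\Big(\sum_{n\ge1}V_2\big(k_t^j*F:t\in[2^n,2^{n+1}]\big)^2\Big)^{1/2}\Big\|_2
\lesssim\sum_{l\ge0}2^{-l/4}\,2^{-\delta j/4}\|F\|_2 .
\]
Together with \eqref{eq:split}, this proves the $L^2$ bound.

\emph{The $L^p$ bound.} Let $\mathbf B$ be $\mathbb C^{\mathbb I}$ modulo constants, normed by $V_r$. Let $\sigma_m$ be the image under $\calQ$ of normalized Lebesgue measure on $B_{2^{m+1}}$. The definition of $\mu_t$ gives $V_1(\nu_{m,t}*h:t\ge2)\lesssim\sigma_m*|h|$ pointwise. So, for $\mathbf k=(k_t^j)_{t\in\mathbb I}$, the integral in (CZ) is at most a constant times
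\[
\sum_m\int_{[x]>2[y]}\sigma_m*|\psi_{m,j}(\cdot-y)-\psi_{m,j}|(x)\,dx
\lesssim\sum_m\min\Big\{1,\frac{[y]}{2^{m-j}},\frac{2^m}{[y]}\Big\}\lesssim j+1 .
\]
Indeed, $\psi_{m,j}$ is the $L^1$-normalized dilate by $2^{(m-j)A}$ of one of two fixed Schwartz functions. This gives the first entry of the minimum and, by the mean value theorem, the second. The third follows from Chebyshev's inequality, because $\int[x]\,\sigma_m*|\psi_{m,j}|(x)\,dx\lesssim2^m$ and both $[x]$ and $[x-y]$ exceed $[y]$ on the domain of integration. Now (CZ) gives the $L^p$ bound.
\end{proof}

\end{document}
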